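# Well-posedness and large deviations for the critical stochastic quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Röckner and Zhu proved a Freidlin–Wentzell large deviation principle (LDP) for the stochastic quasi-geostrophic equation with subcritical dissipation $\alpha>1/2$, for data and noise with extra Sobolev regularity. We reach the critical case $\alpha=1/2$. For every continuous initial datum and general multiplicative noise, we prove global existence, pathwise uniqueness, and an LDP in the uniform topology. For $\alpha>1/2$ we remove the extra regularity assumptions, reach the scaling-critical space $L^{2/(2\alpha-1)}$, and strengthen the topology. For all $\alpha\in[1/2,1)$ we also prove the LDP for Baire-generic $L^2$ data, and the small-time LDP for all $L^2$ data.

## 1. Introduction

### 1.1 Setting

Fix $T,\kappa>0$ and $\alpha\in[\frac12,1)$. On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ put $\Lambda=(-\Delta)^{1/2}$, $A=\kappa\Lambda^{2\alpha}$, $R=\nabla\Lambda^{-1}$ and $R^\perp=(-R_2,R_1)$. We study

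$$d\theta+(A\theta+R^\perp\theta\cdot\nabla\theta)\,dt=\sqrt\varepsilon\,G(\theta)\,dW,\qquad\theta(0)=\theta_0,\tag{1.1}$$

where $0<\varepsilon\le1$ and $W$ is a cylindrical Wiener process on $U=\ell^2$.

Function spaces consist of mean-zero functions. We write $H=L^2$, $\|\cdot\|_r$ for the $L^r$ norm, and $|f|_s=\|\Lambda^sf\|_2$. For a Hilbert–Schmidt operator $\Phi:U\to H$, put $\|\Phi\|_r=\|(\sum_j|\Phi e_j|^2)^{1/2}\|_r$. Let

$$X_p=L^p\quad(2\le p<\infty),\qquad X_\infty=C(\mathbb T^2),\qquad p_*=\frac2{2\alpha-1}\in(2,\infty].$$

The exponent $p_*$ is critical for the scaling of the equation. Our path spaces are

$$E_p=C([0,T];X_p)\cap L^2(0,T;H^\alpha),\qquad\mathcal E(s,t)=C_w([s,t];H)\cap L^2(s,t;H^\alpha),$$

where $C_w$ denotes weakly continuous paths. We write $\mathcal E=\mathcal E(0,T)$.

A *solution* of (1.1) is a progressively measurable process with paths in $\mathcal E$, on some stochastic basis carrying $W$, such that $\theta(0)=\theta_0$ and, for all $t$ and smooth $\varphi$,

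$$\Psi_{t,\varphi}(\theta):=\langle\theta(t)-\theta(0),\varphi\rangle+\int_0^t\big(\langle\theta,A\varphi\rangle-\langle\theta R^\perp\theta,\nabla\varphi\rangle\big)dr=\sqrt\varepsilon\int_0^t\langle G(\theta)^*\varphi,dW\rangle_U.\tag{1.2}$$

No energy inequality or moment bound is assumed. For $v\in L^2(0,T;U)$, the *skeleton equation*

$$\partial_tf+Af+R^\perp f\cdot\nabla f=G(f)v,\qquad f(0)=\theta_0,\tag{1.3}$$

is understood in the same way, for $f\in\mathcal E$. The rate function is

$$I(f)=\inf\Big\{\tfrac12\int_0^T|v|_U^2\,dt:\ (f,v)\text{ satisfies (1.3)}\Big\},\qquad\inf\emptyset=\infty.$$

All LDPs have speed $1/\varepsilon$.

The map $G:H^\alpha\to L_2(U,H)$ is Borel. We use the following conditions, in which $f,g\in H^\alpha$.

* **(G)** For some $\kappa'<2\kappa$ and $\beta>3$, we have $\|G(f)\|_2^2\le C(1+\|f\|_2^2)+\kappa'|f|_\alpha^2$ and $\|\Lambda^{-\beta}G(f)\|_2\le C(1+\|f\|_2)$. For smooth $\varphi$, the map $f\mapsto G(f)^*\varphi$ is continuous for the norm of $H$.
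* **(G$_q$)** $\|G(f)\|_q\le C(1+\|f\|_q)$.
* **(L)** $\|\Lambda^{-1/2}(G(f)-G(g))\|_2^2\le C|f-g|_{-1/2}^2+\lambda|f-g|_{\alpha-1/2}^2$ for some $\lambda<\infty$.
* **(L$_0$)** $\|G(f)-G(g)\|_2\le L\|f-g\|_2$.

Condition (L$_0$) implies (G), (G$_2$) and (L). Under (L$_0$) we extend $G$ to $H$ by continuity.

Call $(q,p)$ *admissible* if $2\le q<\infty$, $q\le p\le\infty$, (G$_q$) holds, and

$$\sigma:=\frac1\alpha\Big(\frac1q-\frac1p\Big)<\frac12.$$

For $\alpha=\frac12$ and $p=\infty$, the last inequality means $q>4$.

**Example.** Let $G(f)e_j$ be $g_j(x,f(x))$ minus its mean. Suppose that $g:\mathbb T^2\times\mathbb R\to\ell^2$ is measurable and uniformly Lipschitz in its second variable, and that $g(\cdot,0)$ is bounded. Then (L$_0$) and every (G$_q$) hold, so every $p\in[2,\infty]$ belongs to an admissible pair. No regularity in $x$ is needed.

### 1.2 Previous results

Liu, Röckner and Zhu [LRZ, Theorem 3.9] prove the LDP in $L^\infty(0,T;H)\cap L^2(0,T;H^\alpha)\cap C([0,T];H^{-\beta})$ under the following assumptions:

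1. $\alpha>\frac12$.
2. (G) holds, (G$_p$) holds for some $p\in(p_*,\infty)$, and (L) holds with $\lambda<2\kappa$. This is their Hypothesis 3.5.
3. $\theta_0\in H^\delta\cap L^p$ for some $\delta>2-2\alpha$.
4. $G$ takes values in operators into $H^{\delta\vee\alpha}$, with further growth and Lipschitz bounds. This is their Hypothesis 3.8.

Their small-time LDP holds in $L^\infty(0,T;H)$ for data in $H^\delta\cap L^p$. For data in $L^p$ they obtain it only in $L^\infty(0,T;H^{-1/2})$.

To my knowledge these remain the best full LDPs stated for (1.1) with $\alpha<1$. Wang and Wu [WW] treat a different limit, in which a frequency cutoff is removed as $\varepsilon\to0$. Their upper and lower bounds are matched on a restricted class of paths. Theewis and Veraar [TV] and Theewis [Th] give general LDP frameworks for parabolic SPDEs, but I know of no application of these to (1.1) with $\alpha<1$.

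Röckner, Zhu and Zhu [RZZ] construct probabilistically weak solutions for all $\alpha$ and prove pathwise uniqueness for $\alpha>\frac12$. Agresti and Veraar [AV, §8.3] treat $\alpha>\frac12$ by maximal regularity. The deterministic critical equation is globally regular [KNV, CV]. For the stochastic critical equation, Chen and Zhang [CZ, Introduction] record in November 2025 that well-posedness itself is open.

In the deterministic energy class, uniqueness can fail for suitable forces [MS]. It holds for generic data and forces, by work of Yuzbasioglu [Yu].

### 1.3 New results

**Theorem 1.** Assume (G) and (L). Let $(q,p)$ be admissible with $p\ge p_*$, and let $\theta_0\in X_p$.

(a) Suppose that $\varepsilon\lambda<2\kappa$ or that (L$_0$) holds. Then (1.1) has a solution on every stochastic basis. It is pathwise unique among all solutions, and its paths lie in $E_p$.

(b) For each $v\in L^2(0,T;U)$, equation (1.3) has exactly one solution in $\mathcal E$, and this solution lies in $E_p$. If $\theta_0^\varepsilon\to\theta_0$ in $X_p$, then the solutions of (1.1) with data $\theta_0^\varepsilon$ satisfy the LDP in $E_p$ with good rate function $I$.

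For $\alpha=\frac12$, this gives global well-posedness and the LDP in

$$C([0,T]\times\mathbb T^2)\cap L^2(0,T;H^{1/2})$$

for all continuous data and all noises in the Example, with no smallness assumption on either.

For $\alpha>\frac12$, the choice $q=p$ contains [LRZ, Theorem 3.9]. It deletes Hypothesis 3.8 and the condition $\theta_0\in H^\delta$, allows $p=p_*$, and gives a stronger topology. When $\alpha>\frac23$, condition (L$_0$) alone suffices for data in $L^{p_*}$, since $(2,p_*)$ is then admissible.

The next two results concern data below the critical space. There the solutions of (1.1) are not known to be unique.

**Theorem 2.** Assume (G), (L) and (G$_2$), and that some admissible pair has $p\ge p_*$. There is a dense $G_\delta$ set $\mathcal U\subset H$ such that, for $\theta_0\in\mathcal U$, every family $(\theta^\varepsilon)$ of solutions of (1.1) satisfies the LDP in $E_2$ with good rate function $I$. The upper bound holds for every $\theta_0\in H$.

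**Theorem 3.** Assume (L$_0$). Let $\theta_0\in H$, and let $\theta$ be any solution of (1.1) with noise intensity $1$. As $\varepsilon\to0$, the processes $\theta(\varepsilon\,\cdot)$ satisfy the LDP in $C([0,T];H)$ with good rate function

$$I_0(f)=\inf\Big\{\tfrac12\int_0^T|v|_U^2\,dt:\ f=\theta_0+\int_0^\cdot G(f)v\,dr\Big\}.$$

We do not treat $\alpha<\frac12$, and we do not claim the lower bound of Theorem 2 for every $\theta_0\in H$.

### 1.4 Method

We regard $\theta$ as a passive scalar with drift $R^\perp\theta$. The resulting random propagator is smoothing, but it anticipates the noise, so the usual stochastic convolution is unavailable. Instead we cut the past of each time into dyadic intervals. On an interval of length $h$, Itô's formula shows that the noise contributes about $h^{1/2}$ in $L^q$. The subsequent pathwise evolution maps $L^q$ to $L^p$ at a cost $h^{-\sigma}$. These contributions are summable because $\sigma<\frac12$.

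This is a discrete relative of the factorization method [DKZ]. It transfers the deterministic Hölder estimates of [CV, KN] to the SPDE.

Several other ideas are borrowed. The commutator in Lemma 4 is of DiPerna–Lions type [DL], and it also appears in [Yu]. The $H^{-1/2}$ uniqueness estimate comes from Resnick [Re] and, at $\alpha=\frac12$, from Marchand [Ma]. Section 5 follows Puhalskii's compactness approach to large deviations; compare [FK, Gar]. The Baire argument is in the spirit of [Gal, Yu].

Constants may depend on $T,\kappa,\alpha,q,p$ and $G$. We write $\|\cdot\|_{L^m}$ for the norm of $L^m(\Omega)$.

## 2. The linear deterministic equation

We will use the following standard consequence of the Arzelà–Ascoli theorem. Suppose that $f_n\in\mathcal E$ is bounded in $L^\infty_tH\cap L^2_tH^\alpha$, and that $\langle f_n,\varphi\rangle$ is equicontinuous for each smooth $\varphi$. Then a subsequence converges in $C_w([0,T];H)$, weakly in $L^2_tH^\alpha$, and strongly in $L^2_tH$. We call this *weak convergence in $\mathcal E$*. It allows passage to the limit in $\operatorname{div}(b_nf_n)$ whenever $b_n$ converges weakly in $L^2_{t,x}$.

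Let $\mathcal B$ be the set of divergence-free vector fields in $L^2(0,T;H^{1/2})$. For $b\in\mathcal B$, consider

$$\partial_tf+\operatorname{div}(bf)+Af=0,\qquad f(s)=g\in H.\tag{2.1}$$

**Lemma 4.** Equation (2.1) has a unique solution $f(t)=P^b_{s,t}g$ in $\mathcal E(s,T)$. It belongs to $C([s,T];H)$ and satisfies

$$\|f(t)\|_2^2+2\kappa\int_s^t|f|_\alpha^2\,dr=\|g\|_2^2.\tag{2.2}$$

Moreover $P^b_{r,t}P^b_{s,r}=P^b_{s,t}$. For $2\le q\le p\le\infty$, with $C$ independent of $b$,

$$\|P^b_{s,t}g\|_p\le\|g\|_p,\qquad\|P^b_{s,t}g\|_p\le C(t-s)^{-\frac1\alpha(\frac1q-\frac1p)}\|g\|_q.\tag{2.3}$$

*Proof.* *Existence.* For smooth $b$ and $g$ there is a smooth solution. It satisfies (2.2), and the evolution contracts every $L^r$, $1\le r\le\infty$, also for data with nonzero mean [CC]. Nash's inequality $\|f\|_2^{1+\alpha}\le C\|f\|_1^\alpha|f|_\alpha$ gives

$$\frac d{dt}\|f\|_2^2\le-c\,\|g\|_1^{-2\alpha}\|f\|_2^{2+2\alpha}.$$

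Hence $\|f(t)\|_2\le C(t-s)^{-1/(2\alpha)}\|g\|_1$. This extends to data with nonzero mean, because constants are preserved and $t-s\le T$. The adjoint evolution has the same form, so the same bound holds from $L^2$ to $L^\infty$. Composition and interpolation give (2.3).

For general $b$ and $g$, mollify both and take a weak limit in $\mathcal E$. This yields a solution that satisfies (2.3), and (2.2) with "$\le$".

*A duality identity.* Let $f\in\mathcal E(s,t)$ solve (2.1). Let $\phi\in\mathcal E(s,t)\cap L^\infty_{t,x}$ solve $\partial_t\phi+\operatorname{div}(b\phi)+\iota A\phi=0$, where $\iota=\pm1$. We claim that

$$\langle f(t),\phi(t)\rangle-\langle f(s),\phi(s)\rangle=-(1+\iota)\kappa\int_s^t\langle\Lambda^\alpha f,\Lambda^\alpha\phi\rangle\,dr.\tag{2.4}$$

Let $\rho_\delta$ be an even spatial mollifier supported in $\{|x|\le\delta\}$, and differentiate $\langle f,\rho_\delta*\phi\rangle$ in time. As $\delta\to0$, the dissipative terms give the right side of (2.4). The transport terms add up to

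$$\iint\big(f(x)-f(y)\big)\,\phi(y)\,\big(b(x)-b(y)\big)\cdot\nabla\rho_\delta(x-y)\,dx\,dy.$$

The inserted term $f(y)$ contributes zero, because $\operatorname{div}b=0$. The absolute value of this integral is at most

$$C\|\phi\|_\infty\,\delta^{-1}\sup_{|h|\le\delta}\|f(\cdot+h)-f\|_2\,\|b(\cdot+h)-b\|_2.$$

For $u\in H^{1/2}$, Plancherel's theorem shows that $|h|^{-1/2}\|u(\cdot+h)-u\|_2$ is at most $C|u|_{1/2}$ and tends to zero with $h$. Since $\alpha\ge\frac12$, dominated convergence in time proves (2.4).

*Conclusion.* By the existence part and time reversal, there is a bounded $\phi$ with $\iota=-1$ and any prescribed smooth value at time $t$. So (2.4) gives uniqueness, and hence linearity and the composition rule.

For bounded $g$, take $\phi=f$ and $\iota=1$ to get (2.2). The identity extends to all $g\in H$ by density and the energy inequality for differences. Finally, weak continuity and (2.2) imply strong continuity. ∎

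Fix $p\in[2,\infty]$. Let $\mathcal B_M$ consist of those $b\in\mathcal B$ with $\|b\|_{L^2_tH^{1/2}}\le M$ and, if $p=\infty$, also $\|b\|_{L^\infty_tBMO}\le M$.

**Lemma 5.**

(a) If $D\subset X_p$ is compact, then $\{P^b_{s,\cdot}g:b\in\mathcal B_M,\ g\in D\}$ is relatively compact in $C([s,T];X_p)\cap L^2(s,T;H^\alpha)$.

(b) If $s<s'\le T$, then $\{P^b_{s,\cdot}g:b\in\mathcal B_M,\ \|g\|_2\le M\}$ is relatively compact in $C([s',T];X_p)$.

*Proof.* *The case $p=2$.* Let $f_n=P^{b_n}_{s,\cdot}g_n$. In (a) we may assume that $b_n\rightharpoonup b$, that $g_n\to g$, and that $f_n\to f=P^b_{s,\cdot}g$ weakly in $\mathcal E$. If $t_n\to t$, then

$$\big(f_n(t_n),\ \sqrt{2\kappa}\,1_{[s,t_n]}\Lambda^\alpha f_n\big)\rightharpoonup\big(f(t),\ \sqrt{2\kappa}\,1_{[s,t]}\Lambda^\alpha f\big)$$

in $H\times L^2(s,T;H)$. By (2.2) the norms converge, so the convergence is strong. This proves (a).

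In (b), a subsequence converges in $L^2_tH$. A further subsequence converges in $H$ at some time $r\in(s,s')$. Apply (a) from time $r$.

*The case $2<p<\infty$.* In (a), the $L^p$ contraction and a finite net in $D$ reduce the claim to a single smooth $g$. In both (a) and (b), the family is then bounded in $L^\infty_{t,x}$ on the relevant time interval, by (2.3). Interpolate with the compactness in $C_tH$.

*The case $p=\infty$.* Make the same reduction. By interpolation, it now suffices to bound the family in $L^\infty_tC^\mu$ for some $\mu>0$.

For $\alpha=\frac12$ we use Kiselev and Nazarov [KN, Theorem 1.1 and the remark after it]. For smooth $g$ and smooth divergence-free $b$ with $\|b\|_{L^\infty_tBMO}\le M$, there is $\mu=\mu(M)>0$ such that

$$[P^b_{s,t}g]_{C^\mu}\le C(M,g),\qquad[P^b_{s,t}g]_{C^\mu}\le C(M)(t-s)^{-2-\mu}\|g\|_1.\tag{2.5}$$

Mollification does not increase the $BMO$ norm. So the first bound holds for all $b\in\mathcal B_M$ and smooth $g$, and the second for all $b\in\mathcal B_M$ and $g\in H$.

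For $\alpha>\frac12$, use Duhamel's formula, starting from $s$ in (a) and from $(s+s')/2$ in (b). The product $bf$ is bounded in $L^\infty_tL^r$ for every finite $r$, and

$$\|e^{-tA}\operatorname{div}F\|_{C^\mu}\le Ct^{-(1+\mu+2/r)/(2\alpha)}\|F\|_r.$$

This singularity is integrable for small $\mu$ and large $r$. ∎

## 3. The linear stochastic equation

**Lemma 6.** Let $2\le q<\infty$ and $0\le s<t\le T$. Let $b,F,\Phi$ be progressively measurable. Assume that $b$ has paths in $\mathcal B$, and that $\|F\|_q$ and $\|\Phi\|_q$ are bounded by a deterministic constant. Then, almost surely, the equation

$$d\zeta+(\operatorname{div}(b\zeta)+A\zeta)\,dr=F\,dr+\Phi\,dW,\qquad\zeta(s)=0,\tag{3.1}$$

has exactly one solution path in $\mathcal E(s,t)$. Moreover, there is an $\mathcal F_t$-measurable $Y$ such that

$$\sup_{[s,t]}\|\zeta\|_q+\|\zeta\|_{L^2(s,t;H^\alpha)}\le Y$$

and, for all $m\ge2q$ and $B\in\mathcal F_s$,

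$$\|1_BY\|_{L^m}\le C\|1_BV_1\|_{L^m}+C\sqrt m\,\|1_BV_2\|_{L^m}.\tag{3.2}$$

Here $V_1=\int_s^t\|F\|_q\,dr$ and $V_2=(\int_s^t\|\Phi\|_q^2\,dr)^{1/2}$, and $C$ depends only on $q$ and $\kappa$.

*Proof.* The difference of two solution paths solves (2.1) with $g=0$. So uniqueness follows from Lemma 4.

Put $b_n=1_{\{\|b\|_2\le n\}}\rho_{1/n}*b$, $F_n=\rho_{1/n}*F$ and $\Phi_n=\rho_{1/n}*\Phi$. With these coefficients, (3.1) has a continuous adapted $H^4$-valued solution $\zeta_n$. This follows from the variational theory [PR] in the triple $H^{4+\alpha}\subset H^4\subset H^{4-\alpha}$, since $\alpha\ge\frac12$ and $|\langle b_n\cdot\nabla f,f\rangle_{H^4}|\le C_n|f|_4^2$.

Apply Itô's formula to the $C^2$ functional $\|\cdot\|_q^q$ on $H^2$. The transport term vanishes, and $\langle A\zeta_n,|\zeta_n|^{q-2}\zeta_n\rangle\ge0$ by [CC]. With $S_n=\sup_{[s,t]}\|\zeta_n\|_q$, Hölder's inequality gives

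$$S_n^q\le qS_n^{q-1}V_1+\tfrac{q(q-1)}2S_n^{q-2}V_2^2+\sup_{[s,t]}|\mathcal M|,$$

where $\mathcal M$ is a continuous local martingale with $\langle\mathcal M\rangle_t^{1/2}\le qS_n^{q-1}V_2$.

The Burkholder–Davis–Gundy constant in $L^r$, $r\ge2$, is at most $C\sqrt r$ [BY]. Take $L^{m/q}$ norms and put $y=\|S_n\|_{L^m}$. We may assume that $y$ is finite, by first stopping $\zeta_n$. We obtain

$$y^q\le Cy^{q-1}\big(\|V_1\|_{L^m}+\sqrt m\,\|V_2\|_{L^m}\big)+Cy^{q-2}\|V_2\|_{L^m}^2.$$

Thus $y\le C\|V_1\|_{L^m}+C\sqrt m\|V_2\|_{L^m}$.

The same computation with exponent $2$, keeping the dissipation, bounds $\|\zeta_n\|_{L^2_tH^\alpha}$ in the same way. Also, $1_B\zeta_n$ solves the equation with $1_BF_n$ and $1_B\Phi_n$. Hence $Y_n=S_n+\|\zeta_n\|_{L^2_tH^\alpha}$ satisfies (3.2). By Fatou's lemma, so does $Y=\liminf_nY_n$.

Almost surely, $Y<\infty$ and $\int_s^\cdot\Phi_n\,dW=\rho_{1/n}*\int_s^\cdot\Phi\,dW$ converges uniformly in $H$ to $\int_s^\cdot\Phi\,dW$. Fix such an outcome, and a subsequence along which $Y_n\to Y$. A further subsequence of $\zeta_n$ converges weakly in $\mathcal E(s,t)$. The limit solves (3.1), and it is bounded by $Y$ by lower semicontinuity. ∎

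## 4. Regularity and exponential tightness

Call a solution *$q$-bounded* if $\sup_t\|\theta(t)\|_q<\infty$ almost surely. Every solution is $2$-bounded. By [RZZ, Theorem 3.3], conditions (G) and (G$_q$) imply that a $q$-bounded solution exists, on some stochastic basis, for every $\theta_0\in L^q$.

**Proposition 7.** Assume (G). Let $(q,p)$ be admissible, and let $D\subset X_p$ be compact. Every $q$-bounded solution with initial datum in $D$ has paths in $E_p$. If $\theta^n$ are such solutions with intensities $\varepsilon_n\to0$, then $(\theta^n)$ is exponentially tight in $E_p$.

*Proof.* Fix $a\ge2q$. The constants below may depend on $a$ and $D$, but not on $\varepsilon$ or on the solution. Path by path, define

$$b=R^\perp\theta,\qquad P_{s,t}=P^b_{s,t},\qquad Z_{s,t}=\theta(t)-P_{s,t}\theta(s).$$

Let $S(t)=\sup_{r\le t}\|\theta(r)\|_q$. This process is adapted and left-continuous, because $\theta$ is weakly continuous. Put

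$$\Phi_N=\sqrt\varepsilon\,1_{\{S\le N\}}G(\theta).$$

On the event $\{S(t)\le N\}$, the path $Z_{s,\cdot}$ solves (3.1) on $[s,t]$ with $F=0$ and $\Phi=\Phi_N$. On that event it is therefore the path estimated in Lemma 6.

**Step 1: the $L^q$ bound.** Let $m=a/\varepsilon$ and $\psi(t)=\|1_{\{S(t)\le N\}}S(t)\|_{L^m}$. Lemma 6, (2.3), (G$_q$) and Minkowski's inequality give

$$\psi(t)\le\|\theta_0\|_q+C\sqrt a\,\Big(\int_0^t(1+\psi(r))^2\,dr\Big)^{1/2}.$$

Gronwall's lemma bounds $\psi$ independently of $N$ and $\varepsilon$. Lemma 6 and (2.2) then also bound $1_{\{S(T)\le N\}}\|\theta\|_{L^2_tH^\alpha}$ in $L^m$.

Let $N\to\infty$, using $S(T)<\infty$. By Chebyshev's inequality we can then fix $N$, independently of $\varepsilon$, such that

$$\Omega_1=\big\{S(T)+\|\theta\|_{L^2_tH^\alpha}\le N\big\}\quad\text{satisfies}\quad\mathbb P(\Omega_1^c)\le e^{-a/\varepsilon}.$$

**Step 2: the noise on short intervals.** For an interval $\Delta=[s,t]$, let $Y_\Delta$ be the variable given by Lemma 6 for $F=0$ and $\Phi=\Phi_N$. By (3.2),

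$$\mathbb E[Y_\Delta^m\mid\mathcal F_s]\le(Cm\varepsilon|\Delta|)^{m/2}\qquad\text{for every }m\ge2q.$$

Summing the exponential series, we find $c>0$ such that

$$\mathbb E\Big[\exp\frac{cY_\Delta^2}{\varepsilon|\Delta|}\,\Big|\,\mathcal F_s\Big]\le2.\tag{4.1}$$

Fix $\gamma\in(\sigma,\frac12)$ and put $h_k=2^{-k}T$. Let $\Omega_2$ be the event that $Y_\Delta\le Mh_k^\gamma$ for all the intervals

$$\Delta=[jh_k,(j+2)h_k]\cap[0,T],\qquad k\ge0,\quad0\le j<2^k.$$

If $M$ is large enough, then for all $\varepsilon\le1$,

$$\mathbb P(\Omega_2^c)\le\sum_k2^{k+1}e^{-cM^2h_k^{2\gamma-1}/(2\varepsilon)}\le\Big(\sum_k2^{k+1}e^{-cM^2h_k^{2\gamma-1}/2}\Big)^{1/\varepsilon}\le e^{-a/\varepsilon}.$$

Let $\mathcal K$ be the deterministic set of paths in $\mathcal E$ that start in $D$, satisfy the bound defining $\Omega_1$, and obey

$$\|Z_{jh_k,t}\|_q\le Mh_k^\gamma\qquad\text{for all }k,j\text{ and }t\in[jh_k,(j+2)h_k]\cap[0,T].\tag{4.2}$$

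Almost surely on $\Omega_1\cap\Omega_2$, we have $\theta\in\mathcal K$.

**Step 3: $\mathcal K$ is relatively compact in $C([0,T];X_p)$.** For $\theta\in\mathcal K$ and $t\in[0,T]$, put

$$s_k=h_k\max\{\lfloor t/h_k\rfloor-1,\,0\},\qquad\theta^{(k)}(t)=P_{s_k,t}\theta(s_k).$$

Then $s_0=0$ and $s_k\le s_{k+1}\le t<s_k+2h_k$. Also $t-s_k\ge h_k$ unless $s_k=0$. By (4.2), $\theta^{(k)}(t)\to\theta(t)$ in $L^q$. The composition rule gives

$$\theta^{(k+1)}(t)-\theta^{(k)}(t)=P_{s_{k+1},t}Z_{s_k,s_{k+1}}.\tag{4.3}$$

This vanishes if $s_{k+1}=0$. Otherwise (2.3) and (4.2) bound its $L^p$ norm by $CMh_k^{\gamma-\sigma}$. Summing the geometric series gives

$$\sup_{t\le T}\|\theta(t)-\theta^{(k)}(t)\|_p\le CMh_k^{\gamma-\sigma}.\tag{4.4}$$

Since $\theta^{(0)}(t)=P_{0,t}\theta(0)$, the case $k=0$ bounds $\sup_t\|\theta(t)\|_p$ uniformly on $\mathcal K$. The Riesz transforms map $L^\infty$ to $BMO$. Hence all the drifts $R^\perp\theta$ with $\theta\in\mathcal K$ lie in one set $\mathcal B_{M'}$, also when $p=\infty$.

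Now fix $k$. On $[0,2h_k)$ we have $\theta^{(k)}=P_{0,\cdot}\theta(0)$, and Lemma 5(a) applies. On $[(j+1)h_k,(j+2)h_k)\cap[0,T]$ with $j\ge1$, we have $\theta^{(k)}=P_{jh_k,\cdot}\theta(jh_k)$, and Lemma 5(b) applies.

So $\{\theta^{(k)}:\theta\in\mathcal K\}$ is totally bounded in the uniform norm of $X_p$-valued functions, and its values form a totally bounded subset of $X_p$. By (4.4), both properties pass to $\mathcal K$. In particular, all values of paths in $\mathcal K$ lie in one compact set $D'\subset X_p$.

A weakly continuous path with values in $D'$ is continuous in $X_p$. This proves Step 3.

Since $a$ is arbitrary, $\theta\in E_p$ almost surely. It is a Borel random variable there, because the maps $f\mapsto\langle f(t),\varphi\rangle$ generate the Borel $\sigma$-field of the Polish space $E_p$.

**Step 4: the norm of $L^2_tH^\alpha$.** Fix $\eta>0$, and choose $k$ with $c\eta^2/h_k\ge a$. On $\Delta_j=[jh_k,(j+1)h_k]$ put $\tilde\theta=P_{jh_k,\cdot}\theta(jh_k)$. By Lemma 5(a) applied to $D'$, the set $\{\tilde\theta:\theta\in\mathcal K\}$ is totally bounded in $L^2_tH^\alpha$. On $\Omega_1$,

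$$\|\theta-\tilde\theta\|_{L^2_tH^\alpha}^2\le\sum_jY_{\Delta_j}^2.$$

Each $Y_{\Delta_j}$ is $\mathcal F_{(j+1)h_k}$-measurable. Successive conditioning in (4.1) therefore gives

$$\mathbb P\Big(\sum_jY_{\Delta_j}^2>\eta^2\Big)\le2^{2^k}e^{-c\eta^2/(\varepsilon h_k)}\le2^{2^k}e^{-a/\varepsilon}.$$

Combining this with Step 3, we obtain the following. For every $a$ and every $\eta'>0$, there is a finite union $O$ of $\eta'$-balls in $E_p$ such that

$$\limsup_n\varepsilon_n\log\mathbb P(\theta^n\notin O)\le-a.$$

Apply this with $\eta'=1/l$ and with $a+l+1$ in place of $a$, for each $l\ge1$. Each individual law is tight. So after adding finitely many balls, we get sets $O_l$ with $\mathbb P(\theta^n\notin O_l)\le e^{-(a+l)/\varepsilon_n}$ for all $n$. The closure of $\bigcap_lO_l$ is compact, and its complement has probability at most $e^{-a/\varepsilon_n}$. ∎

## 5. Identification of the rate function

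**Proposition 8.** Assume (G), and let $(q,p)$ be admissible. Let $\theta^\varepsilon$ be $q$-bounded solutions whose initial data converge to $\theta_0$ in $X_p$. Then:

1. For every $v\in L^2(0,T;U)$, equation (1.3) has a solution in $E_p$.
2. The large deviation upper bound holds in $E_p$ with the function $I$.
3. If the solution in part 1 is unique for every $v$, then the LDP holds in $E_p$ and $I$ is good.

*Proof.* Take any sequence $\varepsilon_n\to0$. Write $\theta^n$ for the corresponding solutions and $W^n$ for their Wiener processes.

By Schilder's theorem, $w^n=\sqrt{\varepsilon_n}\,W^n$ is exponentially tight and satisfies the LDP in $\mathcal W=C([0,T];\mathbb R)^{\mathbb N}$. Its rate is $I_W(w)=\frac12\|v\|^2_{L^2_tU}$ if $w=\int_0^\cdot v$ with $v\in L^2_tU$, and $I_W(w)=\infty$ otherwise.

By Proposition 7, the pair $(\theta^n,w^n)$ is exponentially tight. An exponentially tight sequence in a Polish space has a subsequence that satisfies an LDP with a good rate function [FK, Theorem 3.7]. Pass to such a subsequence, with rate $J$. The contraction principle and uniqueness of rate functions give

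$$\min_{f\in E_p}J(f,w)=I_W(w).\tag{5.1}$$

*Claim.* If $J(f,w)<\infty$, then $f$ solves (1.3) with $v=\dot w$.

By (5.1), $v\in L^2_tU$. Also $f(0)=\theta_0$, since otherwise some neighbourhood of $(f,w)$ would have probability zero for large $n$.

Fix $t$ and $\varphi$. Write $\Psi=\Psi_{t,\varphi}$ and $\xi(g)=1_{[0,t]}G(g)^*\varphi$. The map $\Psi:E_p\to\mathbb R$ is continuous. By (G) and dominated convergence, so is $\xi:E_p\to L^2_tU$. Suppose that

$$\Big|\Psi(f)-\int_0^T\langle\xi(f),v\rangle_U\,dr\Big|=3\eta>0.$$

Let $\delta>0$ satisfy $\delta\|v\|_{L^2_tU}\le\eta$. Choose a deterministic step function $\xi_0$, with finitely many nonzero coordinates, such that $\|\xi_0-\xi(f)\|_{L^2_tU}<\delta$. The elementary integral $\int\langle\xi_0,dw'\rangle$ is continuous in $w'\in\mathcal W$. Hence

$$O=\Big\{(g,w'):\ \|\xi(g)-\xi_0\|_{L^2_tU}<\delta,\ \ \Big|\Psi(g)-\int_0^T\langle\xi_0,dw'\rangle\Big|>\eta\Big\}$$

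is an open neighbourhood of $(f,w)$.

Consider the local martingale $\sqrt{\varepsilon_n}\int_0^\cdot\langle\xi(\theta^n)-\xi_0,dW^n\rangle$. On the event $\{(\theta^n,w^n)\in O\}$, its terminal value exceeds $\eta$ in modulus, by (1.2). On the same event its quadratic variation is at most $\varepsilon_n\delta^2$. The exponential martingale inequality gives

$$\mathbb P\big((\theta^n,w^n)\in O\big)\le2e^{-\eta^2/(2\varepsilon_n\delta^2)}.$$

The LDP lower bound now yields $J(f,w)\ge\eta^2/(2\delta^2)$. Letting $\delta\to0$ contradicts $J(f,w)<\infty$. This proves the Claim.

The Claim and (5.1) give part 1. Along the subsequence, $\theta^n$ satisfies the LDP with the good rate function $\bar I(f)=\inf_wJ(f,w)$. The Claim and (5.1) also show that $\bar I\ge I$.

Now assume uniqueness, and let $(f,v)$ satisfy (1.3). For $w=\int_0^\cdot v$, the minimizer in (5.1) solves (1.3), so it equals $f$. Thus $\bar I(f)\le\frac12\|v\|_{L^2_tU}^2$, and $\bar I=I$.

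The initial sequence $\varepsilon_n$ was arbitrary, so parts 2 and 3 follow. ∎

## 6. Uniqueness, and proofs of Theorems 1 and 2

For $N\ge1$, let $K$ be the Fourier multiplier with symbol $1/\max(|k|,N)$. Then

$$N^{-1}|z|_{-1/2}^2\le\langle Kz,z\rangle\le\min\big\{|z|_{-1/2}^2,\ N^{-1}\|z\|_2^2\big\}.\tag{6.1}$$

**Lemma 9.** Let $f\in E_{p_*}$, $g\in\mathcal E$ and $z=f-g$. For every $\eta>0$ there is $C=C(f,g,\eta,N)$ such that, for almost every $t$,

$$\Gamma_0:=2\langle fR^\perp f-gR^\perp g,\nabla Kz\rangle-2\langle Az,Kz\rangle\le-(2\kappa-\eta)|z|_{\alpha-1/2}^2+C|z|_{-1/2}^2.$$

*Proof.* For almost every $t$ we have $f,g\in H^{1/2}\subset L^4$, so all pairings make sense.

The operator $K-\Lambda^{-1}$ involves only finitely many modes. Replacing $K$ by $\Lambda^{-1}$ therefore changes $\Gamma_0$ by at most

$$C_N\big(1+\|f\|_2+\|g\|_2\big)\|z\|_2\,|z|_{-1/2}.$$

Since $\|z\|_2\le|z|_{\alpha-1/2}$, Young's inequality absorbs this error. So we may take $K=\Lambda^{-1}$.

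We have $fR^\perp f-gR^\perp g=zR^\perp f+gR^\perp z$, and $R^\perp z\cdot Rz=0$ pointwise. Hence

$$\Gamma_0=2Q(f,z)-2\kappa|z|_{\alpha-1/2}^2,$$

where, by antisymmetry of the $R_j$,

$$Q(h,z):=\int z\,R^\perp h\cdot Rz\,dx=\tfrac12\sum_j\big\langle z,[(R^\perp h)_j,R_j]z\big\rangle.$$

We need two bounds on $Q$. The first is

$$|Q(h,z)|\le C\|h\|_{p_*}|z|_{\alpha-1/2}^2.\tag{6.2}$$

For $\alpha>\frac12$, this follows from Hölder's inequality and the embedding $H^{\alpha-1/2}\subset L^r$, where $\frac2r+\frac1{p_*}=1$. For $\alpha=\frac12$, it follows from $\|R^\perp h\|_{BMO}\le C\|h\|_\infty$ and the Coifman–Rochberg–Weiss estimate $\|[u,R_j]\|_{L^2\to L^2}\le C\|u\|_{BMO}$ [CRW].

The second bound holds when $h$ is a trigonometric polynomial:

$$|Q(h,z)|\le C_h|z|_{-1/2}^2.\tag{6.3}$$

To see this, expand the commutator in Fourier series and use

$$\Big|\frac k{|k|}-\frac l{|l|}\Big|\le\frac{2|k-l|}{\sqrt{|k||l|}}\qquad(k,l\ne0).$$

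The range of $f$ is compact in $X_{p_*}$. It therefore has an arbitrarily fine finite net of trigonometric polynomials. At each time, choose the nearest element $h$ of the net. Apply (6.2) to $f(t)-h$ and (6.3) to $h$. ∎

### Proof of Theorem 1(a)

Let $f,g$ be solutions with the same stochastic basis, noise and initial datum. Assume that $f$ has paths in $E_{p_*}$. Put $z=f-g$ and $\Theta=\langle Kz,z\rangle$.

Apply Itô's formula to finitely many Fourier modes of $z$, and then let their number tend to infinity. The nonlinear term converges by dominated convergence. Indeed, $fR^\perp f$ and $gR^\perp g$ lie in $L^1_tL^2$, while $z\in L^\infty_tH$ and $\nabla K$ is bounded on $H$. We obtain $d\Theta=\Gamma\,dt+d\mathcal M$, with $\mathcal M$ a continuous local martingale and

$$\Gamma=\Gamma_0+\varepsilon\|K^{1/2}(G(f)-G(g))\|_2^2.$$

If $\varepsilon\lambda<2\kappa$, take $N=1$ and $\eta=2\kappa-\varepsilon\lambda$. If (L$_0$) holds, take $N\ge\max(1,L^2/\kappa)$ and $\eta=\kappa$. In both cases, Lemma 9 and (6.1) give $\Gamma\le C(\omega)\Theta$ for almost every $t$, with $C(\omega)<\infty$ almost surely.

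Define $c=\Gamma^+/\Theta$ where $\Theta>0$, and $c=0$ elsewhere. This process is progressively measurable and almost surely integrable in time. Also

$$0\le\Theta(t)\,e^{-\int_0^tc}\le\int_0^te^{-\int_0^rc}\,d\mathcal M(r).$$

A nonnegative local martingale that starts at zero vanishes. Hence $f=g$.

A $q$-bounded solution exists by [RZZ, Theorem 3.3]. By Proposition 7, every $q$-bounded solution has paths in $E_p\subset E_{p_*}$. So pathwise uniqueness holds in this class. The Yamada–Watanabe theorem, in Kurtz's form allowing constraints on the law [Ku, Theorem 1.5], gives such a solution on every stochastic basis. By the argument above, every other solution coincides with it. ∎

### Proof of Theorem 1(b)

Proposition 8(1) provides a solution $f\in E_p$ of (1.3). Let $g\in\mathcal E$ be another solution, and put $z=f-g$. By (L),

$$2\big|\langle(G(f)-G(g))v,\Lambda^{-1}z\rangle\big|\le C|v|_U|z|_{\alpha-1/2}|z|_{-1/2}\le\kappa|z|_{\alpha-1/2}^2+C|v|_U^2|z|_{-1/2}^2.$$

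Compute as in part (a), and use Lemma 9 with $N=1$ and $\eta=\kappa$. This gives

$$\frac d{dt}|z|_{-1/2}^2\le C\big(1+|v|_U^2\big)|z|_{-1/2}^2.$$

Thus $z=0$. Proposition 8(3) now gives the LDP. ∎

### Proof of Theorem 2

Let $\mathcal U$ be the set of $\theta_0\in H$ such that, for every $v$, equation (1.3) has at most one solution in $\mathcal E$.

The pair $(2,2)$ is admissible, and every solution is $2$-bounded. So Proposition 8 gives the upper bound for all $\theta_0\in H$, and the LDP for $\theta_0\in\mathcal U$. By Theorem 1(b), $\mathcal U$ contains all smooth functions, so it is dense. It remains to show that $\mathcal U$ is a $G_\delta$ set.

For $M\in\mathbb N$, let $\mathcal N_M$ be the set of $\theta_0$ for which there are a control $v$ and two solutions $f,g$ of (1.3) with

$$\|v\|_{L^2_tU}\le M,\qquad\|f\|_{L^\infty_tH\cap L^2_tH^\alpha},\ \|g\|_{L^\infty_tH\cap L^2_tH^\alpha}\le M,\qquad\|f-g\|_{L^2_tH}\ge\frac1M.$$

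Then $H\setminus\mathcal U=\bigcup_M\mathcal N_M$. We show that each $\mathcal N_M$ is closed.

Let $\theta_0^n\in\mathcal N_M$ converge in $H$ to $\theta_0$, with corresponding $v_n,f_n,g_n$. By (1.3) and (G), the functions $\langle f_n,\varphi\rangle$ and $\langle g_n,\varphi\rangle$ are equicontinuous. Along a subsequence, $v_n\rightharpoonup v$, while $f_n\to f$ and $g_n\to g$ both weakly in $\mathcal E$ and strongly in $H$ at almost every time.

By (G) and dominated convergence, $G(f_n)^*\varphi\to G(f)^*\varphi$ in $L^2_tU$, and likewise for $g_n$. Thus $f$ and $g$ solve (1.3) with datum $\theta_0$ and control $v$. The upper bounds persist by lower semicontinuity. The lower bound persists by strong convergence in $L^2_tH$. Hence $\theta_0\in\mathcal N_M$. ∎

## 7. Proof of Theorem 3

By Proposition 7 with $q=p=2$, the solution $\theta$ has continuous paths in $H$. As in [XZ, LRZ], we compare it with the solution of

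$$dy=G(y)\,dW,\qquad y(0)=\theta_0.$$

This is a Hilbert-space equation with a Lipschitz coefficient. Hence $y(\varepsilon\,\cdot)$ satisfies the LDP in $C([0,T];H)$ with good rate function $I_0$; see [BD, Li]. It suffices to prove that $\theta(\varepsilon\,\cdot)$ and $y(\varepsilon\,\cdot)$ are exponentially equivalent along any sequence $\varepsilon\to0$ [DZ, Theorem 4.2.13].

Fix such a sequence and $a\ge4$. The sequence $y(\varepsilon\,\cdot)$ is exponentially tight. So there is a compact set $D\subset H$, containing $\theta_0$, such that

$$\mathbb P\big(y([0,\varepsilon T])\not\subset D\big)\le e^{-a/\varepsilon}$$

for all small $\varepsilon$ in the sequence. Given $\delta>0$, choose a projection $\Pi$ onto finitely many Fourier modes such that

$$\|(1-\Pi)x\|_2+\|(1-\Pi)G(x)\|_2\le\delta\qquad\text{for all }x\in D.$$

Put $b=R^\perp\theta$ and $z=\theta-\Pi y$. Then $\|z(0)\|_2\le\delta$, and $z-P^b_{0,\cdot}z(0)$ solves (3.1) with

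$$F=-b\cdot\nabla\Pi y-A\Pi y,\qquad\Phi=G(\theta)-\Pi G(y).$$

While $y\in D$, we have

$$\|F\|_2\le C_\Pi(1+\|z\|_2),\qquad\|\Phi\|_2\le L\|z\|_2+(L+1)\delta,$$

where $C_\Pi$ depends on $\Pi$ and $D$.

Let $S(t)=\sup_{r\le t}\|z(r)\|_2$. Let $\chi(t)$ be the indicator of the event $\{y([0,t])\subset D,\ S(t)\le N\}$. Apply Lemma 6 to $\chi F$ and $\chi\Phi$, with $q=2$ and $m=a/\varepsilon$. The function $\psi(t)=\|\chi(t)S(t)\|_{L^m}$ then satisfies

$$\psi(t)\le\delta+CC_\Pi\int_0^t(1+\psi)\,dr+C\Big(\frac a\varepsilon\int_0^t(\delta+\psi)^2\,dr\Big)^{1/2}.$$

Square this inequality and apply Gronwall's lemma on $[0,\varepsilon T]$. We get

$$\psi(\varepsilon T)^2\le C_a\big(\delta^2+C_\Pi^2\varepsilon^2\big)\exp\big(CC_\Pi^2\varepsilon^2\big),$$

where $C_a$ is independent of $\delta$, $\Pi$, $N$ and $\varepsilon$. Hence $\psi(\varepsilon T)\le C_a'\delta$ for all sufficiently small $\varepsilon$, uniformly in $N$.

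Let $N\to\infty$. Chebyshev's inequality gives

$$\mathbb P\Big(\sup_{t\le\varepsilon T}\|\theta(t)-y(t)\|_2>(eC_a'+1)\delta\Big)\le2e^{-a/\varepsilon}.$$

For each $a$, the number $\delta$ is arbitrary. Letting $a\to\infty$ proves exponential equivalence. ∎
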